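\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Goldie's theorem for algebras with a Hopf algebra action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hopf algebra with a bijective antipode over an arbitrary field.
We prove that an $H$-module algebra is $H$-semiprime and right Goldie if and only if it has a classical
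right quotient ring which is a finite direct product of quasi-Frobenius $H$-simple algebras.
In particular, every right Noetherian $H$-semiprime algebra has a quasi-Frobenius classical right quotient ring.
We also show that all semiprimary $H$-semiprime algebras are quasi-Frobenius.
This answers a question of Skryabin.
\end{abstract}

\maketitle

By Goldie's theorem, the right orders in semisimple Artinian rings are exactly the semiprime rings of finite right
uniform dimension with the ascending chain condition on right annihilators.
When a Hopf algebra $H$ acts on an algebra, the natural hypothesis is that there are no nonzero nilpotent
\emph{$H$-invariant} ideals. Such an algebra is called $H$-semiprime. It may have a large nilpotent radical:
this happens already for the finite dimensional algebras simple with respect to a Taft algebra action,
which were classified by A.\,S.~Gordienko~\cite{GordienkoTaft}.
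The best quotient ring one can hope for is therefore a quasi-Frobenius one.

S.~Skryabin and F.~Van Oystaeyen~\cite{SvO} proved that a right Noetherian $H$-semiprime algebra has a quasi-Frobenius
classical right quotient ring if $H$ is finite dimensional or belongs to certain classes of infinite dimensional Hopf algebras.
Their method produces a semiprimary $H$-semiprime overring, and the difficulty is to show that this overring is Artinian.
Later Skryabin proved, for any $H$, that a right \emph{Artinian} $H$-semiprime algebra is a quasi-Frobenius product of $H$-simple
algebras~\cite{SkryabinArtinian}. He also obtained the theorem on Noetherian algebras for locally finite actions~\cite{SkryabinFlat}.

In the survey~\cite[end of Section~2]{SkryabinSurvey} Skryabin records as unknown whether the bijectivity of the antipode
is enough for the following statements (Theorems~2.4, 2.8, and~2.11 there):
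a semiprimary $H$-semiprime algebra is a finite product of $H$-simple algebras; it is quasi-Frobenius;
a right Noetherian $H$-semiprime algebra has a quasi-Frobenius classical right quotient ring.
Here we prove all three (Sections~\ref{SectionSemiprimary} and~\ref{SectionQuotient}).
Moreover, we replace the Noetherian hypothesis with Goldie's own two conditions
(Sections~\ref{SectionChains}--\ref{SectionQuotient}), which gives a necessary and sufficient criterion.
As far as we know, this criterion is new even for finite dimensional $H$.

The starting point is the idea of~\cite[Lemma~4]{GordienkoTaft}, developed in~\cite{GordienkoOre}
and related to R.\,E.~Block's work on differentiably simple rings~\cite{Block}:
take a small ideal $\tilde J$ in the last nonzero power of the radical and rebuild the algebra by applying $H$ to $\tilde J$.
We use it to show that one fixed twist turns every simple module into a module with a projective submodule.
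Only boundedly many such projective modules fit into a given free module, and this bounds the length of the algebra.

\section{Introduction}

Throughout the article $H$ is a Hopf algebra over a field $F$ and its antipode $S$ is bijective.
We write $\Delta h = h_{(1)}\otimes h_{(2)}$. Algebras are associative and unital, and modules over them are right modules.
The letter $A$ denotes an \textit{$H$-module algebra}, i.e. an algebra and a left $H$-module with
$h(ab)=(h_{(1)}a)(h_{(2)}b)$ and $h1=\varepsilon(h)1$. An \textit{$H$-ideal} is an $H$-invariant two-sided ideal.
The algebra $A$ is \textit{$H$-semiprime} if it has no nonzero nilpotent $H$-ideals.
A nonzero algebra is \textit{$H$-prime} if the product of any two nonzero $H$-ideals is nonzero,
and \textit{$H$-simple} if its only $H$-ideals are $0$ and $A$.

Denote by $\ell(X)$ and $r(X)$ the left and the right annihilator of a set $X$. For $a,b\in A$ and $h\in H$ we have
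\begin{equation}\label{EqMove}
(ha)b=h_{(1)}\bigl(a\,(S(h_{(2)})b)\bigr),\qquad a(hb)=h_{(2)}\bigl((S^{-1}(h_{(1)})a)\,b\bigr).
\end{equation}
Hence, if $L$ is a right (two-sided) ideal, so is $HL$. If $I$ is an $H$-ideal, so are $\ell(I)$ and $r(I)$.
In particular, $I\cap \ell(I)=0$ when $A$ is $H$-semiprime.

A ring is \textit{semiprimary} if its Jacobson radical is nilpotent and the quotient by it is semisimple Artinian.
It is \textit{right Goldie} if its right uniform dimension $\udim$ is finite and its right annihilators satisfy the ascending chain condition.
It is \textit{quasi-Frobenius} if it is right Artinian and right self-injective.
We use the following classical facts.
\begin{enumerate}
\item[(F1)] Nil subrings (without $1$) of a right Goldie ring are nilpotent~\cite{Lanski}.
\item[(F2)] The right singular ideal of a right Goldie ring is nilpotent~\cite[\S 7]{Lam}.
\item[(F3)] In a quasi-Frobenius ring every one-sided ideal is an annihilator~\cite[\S 15]{Lam}.
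\item[(F4)] In a semiprime right Goldie ring every essential right ideal contains a regular element~\cite[\S 2.3]{MR}.
\item[(F5)] If a ring has a right Artinian classical right quotient ring $Q$, then it is right Goldie,
and $KQ$ is an ideal of $Q$ for each of its ideals $K$~\cite[\S\S 2.1--2.3]{MR}.
\end{enumerate}

By a \textit{comodule} we mean a finite dimensional left $H$-comodule $V$.
In a basis $(v_i)$ the coaction is $v_i\mapsto\sum_j c_{ij}\otimes v_j$, where $\Delta c_{ij}=\sum_k c_{ik}\otimes c_{kj}$.
We call $c_{ij}$ the \textit{coefficients} of $V$. Any finite subset of $H$ lies in the span of the coefficients of some comodule.
The dual comodule $V^*$ has a basis $(v^i)$ and the coefficients $c^*_{ij}=S(c_{ji})$.
Since $S$ is bijective, every comodule is the dual of another one.

For an $A$-module $M$, the \textit{twist} $M\otimes V$ is the $A$-module defined by
\begin{equation}\label{EqTwist}
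(m\otimes v_i)a=\sum_j m(c_{ij}a)\otimes v_j.
\end{equation}
The functor $-\otimes V$ is exact and commutes with direct sums, and $(M\otimes V)\otimes W=M\otimes(V\otimes W)$.
Note that $(M\otimes V)a=0$ if and only if $M(c_{ij}a)=0$ for all $i,j$.
The properties below are well known (cf.~\cite{SvO, SkryabinArtinian}).

\begin{lemma}\label{LemmaTwist}
Let $V$ be a comodule.
\begin{enumerate}
\item $\Hom_A(M\otimes V^*,N)\cong\Hom_A(M,N\otimes V)$ naturally in $M$ and $N$.
\item $A\otimes V\cong A^{\dim V}$, and $-\otimes V$ preserves projective and injective modules.
\item If $L$ is a right ideal, then every element of $HL$ lies in the image of a homomorphism $L\otimes W\to HL$ for some comodule $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f_j\colon M\to N$ be linear maps. The map $m\otimes v^j\mapsto f_j(m)$ is $A$-linear if and only if
$f_j(m)a=\sum_k f_k\bigl(m(S(c_{kj})a)\bigr)$ for all $j,m,a$.
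The map $m\mapsto\sum_j f_j(m)\otimes v_j$ is $A$-linear if and only if $f_j(ma)=\sum_k f_k(m)(c_{kj}a)$ for all $j,m,a$.
These conditions are equivalent, since $\sum_k S(c_{ik})c_{kj}=\sum_k c_{ik}S(c_{kj})=\delta_{ij}$. This proves~(1).

By (1), the module $A\otimes V^*$ represents the functor $N\mapsto N^{\dim V}$, so it is free of rank $\dim V$.
As every comodule is a dual, the same holds for $A\otimes V$, and projective modules are preserved.
Injective modules are preserved because $-\otimes V$ has an exact left adjoint.

For fixed $i$, the maps $f_j(x)=c_{ij}x$, $x\in L$, satisfy the second condition above. They define a homomorphism
$L\otimes V^*\to A$ with the image $\sum_j c_{ij}L$. Taking direct sums of comodules, we get~(3).
\end{proof}

\section{Semiprimary $H$-semiprime algebras}\label{SectionSemiprimary}

Our first result requires no chain conditions on one-sided ideals.

\begin{theorem}\label{TheoremSemiprimary}
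Every semiprimary $H$-semiprime $H$-module algebra is a finite direct product of quasi-Frobenius $H$-simple algebras.
\end{theorem}

The theorem will follow from five lemmas. In all of them $A$ is semiprimary and $H$-prime,
$J$ is its Jacobson radical, and $n\geqslant 0$ is defined by $J^n\ne 0$, $J^{n+1}=0$. (Here $J^0:=A$.)

\begin{lemma}\label{LemmaLoewy}
Let $e$ be a primitive idempotent with $eJ^n\neq 0$. If $(eA)^k$ embeds into $A^m$, then $k\leqslant m\length(A/J)$.
\end{lemma}
\begin{proof}
It suffices to show that an embedding $\psi$ induces an injective map $(eA/eJ)^k\to(A/J)^m$.
Otherwise there is $x=(x_1,\ldots,x_k)\in(eAe)^k$ such that $\psi(x)\in A^mJ$ and $x_i\notin J$ for some $i$.
Then $x_i$ is invertible in the local ring $eAe$, whence $xJ^n\ne 0$. However, $\psi(xJ^n)\subseteq A^mJ^{n+1}=0$.
\end{proof}

Choose a nonzero $H$-ideal $I_1$ whose image in $A/J$ is minimal, and put $I:=I_1^{n+1}\neq 0$.
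This image is generated by a central idempotent, which we lift to an idempotent $e_0\in I_1$.
Since $I_1\subseteq Ae_0A+J$, we have $I=Ae_0A$.
If $I'$ is any nonzero $H$-ideal, then $I'\cap I_1\neq 0$ has the same image as $I_1$.
Thus $I_1\subseteq I'+J$ and $I\subseteq I'$. In other words, $I$ is the least nonzero $H$-ideal.

Let $M_1,\ldots,M_s$ be all the simple modules, up to isomorphism, that are not annihilated by $I$.
These are the simple quotients of $e_0A$, and $e_0$ acts on them identically.
The $H$-ideal $\lbrace a\in A\mid M_i(Ha)=0\rbrace$ does not contain $I$, so it is zero. Hence
\begin{equation}\label{EqFaithful}
\text{for every $i$ and every $0\neq a\in A$ there is $V$ with } (M_i\otimes V)a\ne 0.
\end{equation}
Passing to direct sums, we can choose one $V$ for any finite set of pairs $(i,a)$.

Denote by $[Y:M_i]$ the supremum of the number of factors isomorphic to $M_i$ in finite chains of submodules of $Y$.
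By the Schreier refinement theorem, it is additive on short exact sequences.
All $[Y:M_i]$ vanish if and only if $Ye_0=0$, i.e. $YI=0$.

\begin{lemma}\label{LemmaFinite}
There is a simple module $T$ such that each element of $I$ lies in the image of a homomorphism $T\otimes V\to I$ for some $V$.
Moreover, $[A:M_i]<\infty$ for all $i$.
\end{lemma}
\begin{proof}
Since $A$ is $H$-prime, $r(I)=0$ and $IJ^n\neq 0$. The module $IJ^n$ is semisimple. Let $\tilde J$ be one of its nonzero isotypic components.
Then $\tilde J$ is a two-sided ideal and a direct sum of copies of a simple module $T$.
The $H$-ideal $H\tilde J\subseteq I$ is nonzero, so $H\tilde J=I$. Lemma~\ref{LemmaTwist}(3) yields the first assertion.

Since $e_0J^n\neq 0$, there is a primitive idempotent $e\in I$ with $eJ^n\neq 0$.
Take a homomorphism $T\otimes V_0\to I$ whose image contains $e$. Composing it with the left multiplication by $e$,
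we get a surjection $T\otimes V_0\to eA$.
By~\eqref{EqFaithful}, there is $V_1$ such that $(M_i\otimes V_1)\tilde J\neq 0$ for all $i$.
This submodule is a sum of homomorphic images of $\tilde J$. Hence $T$ embeds into $M_i\otimes V_1$.
Put $W:=V_1\otimes V_0$. Then $eA$ is a subquotient of $M_i\otimes W$.

Suppose a chain of submodules of $A$ has $k$ factors isomorphic to $M_i$.
Then $A\otimes W\cong A^{\dim W}$ has a chain with $k$ factors isomorphic to $eA$.
As $eA$ is projective, each of these factors lifts to a submodule, and the sum of the lifts is direct.
By Lemma~\ref{LemmaLoewy}, $k\leqslant \dim W\cdot\length(A/J)$.
\end{proof}

Once the multiplicities are finite, we can use Perron--Frobenius arguments.
Arguments of this kind are familiar for modules of finite length, cf.~\cite{SkryabinArtinian, KMMZ, CSZ}.

\begin{lemma}\label{LemmaPerron}
There exist a comodule $V$ of dimension $d$ and real numbers $w_i>0$ such that
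\begin{enumerate}
\item $w(Y):=\sum_i w_i[Y:M_i]$ satisfies $w(Y\otimes V)=d\,w(Y)$ for all finitely generated modules $Y$;
\item every $M_i$ is a quotient of $P\otimes V$ for every nonzero finitely generated projective module $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $1$ as a sum of orthogonal primitive idempotents $f_j$. By~\eqref{EqFaithful}, there is $V'$ such that $(M_i\otimes V')f_j\neq 0$ for all $i,j$.
Put $V:=V'\oplus V'^*$. Then $\Hom_A(f_jA\otimes V'^*,M_i)\cong(M_i\otimes V')f_j\neq 0$, which gives~(2).

Every simple module is a subquotient of $M_i\otimes V$, and $M_i\otimes V$ is a quotient of $A^d$.
Thus the numbers $[M_i\otimes V:M_j]$ are positive and, by Lemma~\ref{LemmaFinite}, finite.
By Perron's theorem, there are $w_i>0$ and $\lambda$ with $w(M_i\otimes V)=\lambda w(M_i)$ for all $i$.
A finitely generated module $Y$ has a finite chain of submodules in which each factor either is some $M_i$ or is annihilated by $I$.
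Twists of the latter factors are annihilated by $I$ too. Hence $w(Y\otimes V)=\lambda w(Y)$. Taking $Y=A$, we get $\lambda=d$.
\end{proof}

\begin{lemma}\label{LemmaSimple}
The algebra $A$ is $H$-simple and right Artinian.
\end{lemma}
\begin{proof}
Suppose $I\neq A$. Then $P:=(1-e_0)A\neq 0$ is the projective cover of $A/I$.
By Lemma~\ref{LemmaTwist}(2) applied to the algebra $A/I$, the projective module $P\otimes V$ maps onto $(A/I)\otimes V\cong(A/I)^d$.
Therefore $P\otimes V\cong P^d\oplus P'$ for some $P'$, and $w(P')=0$ by Lemma~\ref{LemmaPerron}(1).
On the other hand, $M_1$ is a quotient of $P\otimes V$, while $\Hom_A(P,M_1)\cong M_1(1-e_0)=0$.
Hence $M_1$ is a quotient of $P'$, a contradiction.

Thus $I=A$ and the $M_i$ exhaust the simple modules. By Lemma~\ref{LemmaFinite}, $A$ has finite length.
\end{proof}

At this point one could quote~\cite{SkryabinArtinian}. We include a short direct argument.

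\begin{lemma}\label{LemmaInjective}
The algebra $A$ is right self-injective.
\end{lemma}
\begin{proof}
Let $M$ be a simple module. We claim that $T$ is a quotient of $M\otimes V^{\otimes k}$ for some $k$.
Suppose not. Let $R_k$ and $P_T$ be the projective covers of $M\otimes V^{\otimes k}$ and of $T$.
Then $R_{k+1}$ is a direct summand of $R_k\otimes V$ and has no summand $P_T$.
The module $R_k$ has at least $w(R_k)/w(A)$ indecomposable summands. By Lemma~\ref{LemmaPerron}(2),
each of them contributes a summand $P_T$ to $R_k\otimes V$. Hence
$$w(R_{k+1})\leqslant\left(d-\frac{w(P_T)}{w(A)}\right)w(R_k)\quad\text{for all }k.$$
This contradicts $w(R_k)\geqslant w(M\otimes V^{\otimes k})=d^kw(M)$, and the claim follows.

Let $E\neq 0$ be an injective module. Since $EJ\neq E$, it has a simple quotient $M$.
By Lemmas~\ref{LemmaFinite} and~\ref{LemmaSimple}, $A$ is a quotient of $T\otimes V_2$ for some $V_2$.
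Thus the injective module $E\otimes V^{\otimes k}\otimes V_2$ maps onto $A$ and has $A$ as a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremSemiprimary}]
Now let $A$ be semiprimary and $H$-semiprime. For each of its finitely many maximal ideals $K_j$,
let $I_j$ be the largest $H$-ideal contained in $K_j$. Then $A/I_j$ is semiprimary and $H$-prime.
By Lemmas~\ref{LemmaSimple} and~\ref{LemmaInjective}, it is $H$-simple and quasi-Frobenius.
In particular, distinct $I_j$ are comaximal. Their intersection is a nilpotent $H$-ideal, so it is zero.
It remains to apply the Chinese remainder theorem.
\end{proof}

\begin{example}
It is not enough for the radical to be nil. Let $\ch F=p>0$ and $A=F[x_1,x_2,\ldots]/(x_1^p,x_2^p,\ldots)$.
Let $H$ be the enveloping algebra of the abelian Lie algebra spanned by the derivations $\partial/\partial x_i$.
Then $A$ is $H$-simple and local with a nil radical, but it is not Artinian.
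\end{example}

\section{Chains of annihilators}\label{SectionChains}

Here we adapt the proof of Lemma~\ref{LemmaFinite} to Goldie algebras. An element with a maximal annihilator takes the place of $\tilde J$,
and the uniform dimension takes the place of Lemma~\ref{LemmaLoewy}.
In this section $A$ is $H$-semiprime and right Goldie, and $E$ is the injective hull of the module $A$.

\begin{theorem}\label{TheoremChains}
There is a number $N$ such that $k\leqslant N$ for every chain of right ideals $Y_0\subset Y_1\subset\dots\subset Y_k$
with $\Hom_A(Y_j/Y_{j-1},E)\neq 0$ for all $j$.
\end{theorem}

\begin{corollary}
The right ideals $r_A(X):=\lbrace a\in A\mid Xa=0\rbrace$, where $X\subseteq E$, satisfy the ascending chain condition.
\end{corollary}

Indeed, if $r_A(X)\subsetneqq r_A(X')$, then a suitable $x\in X$ defines a nonzero homomorphism $r_A(X')/r_A(X)\to E$.
The theorem is based on two lemmas.

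\begin{lemma}\label{LemmaExtremal}
There exist nonzero $x_1,\ldots,x_s\in A$ and a comodule $V_1$ such that for every nonzero right ideal $U$
some $x_iA$ embeds into $U\otimes V_1$.
\end{lemma}
\begin{proof}
Call $x\neq 0$ \textit{extremal} if $r(ax)=r(x)$ whenever $ax\neq 0$. By the ascending chain condition,
each nonzero left ideal contains an extremal element. Let $I$ be the $H$-ideal generated by all extremal elements.
Since $I\cap\ell(I)=0$, the ideal $\ell(I)$ contains none of them, so $\ell(I)=0$.

Now $\ell(I)$ is the intersection of the left annihilators $\ell(A(hx))$, where $h\in H$ and $x$ is extremal.
The ascending chain condition on right annihilators is equivalent to the descending one on left annihilators.
Hence $\bigcap_{i=1}^s\ell(A(h_ix_i))=0$ for some $h_i\in H$ and extremal $x_i$.
Choose $V_1$ whose coefficients span a space containing all $h_i$.

If $U\neq 0$ is a right ideal, then $U(h_ix_i)\neq 0$ for some $i$. Thus $\xi x_i\neq 0$ for some $\xi\in U\otimes V_1$.
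The module $U\otimes V_1$ is contained in the free module $A\otimes V_1$. The coordinates of $\xi x_i$ with respect to a free basis have the form $ax_i$.
Therefore the annihilator of $\xi x_i$ equals $r(x_i)$, and $\xi x_iA\cong x_iA$.
\end{proof}

\begin{lemma}\label{LemmaSplit}
There is a comodule $W$ with the following property. If $Y\subset Y'$ are modules and $\Hom_A(Y'/Y,E)\neq 0$,
then $Y'\otimes W$ has a nonzero submodule whose intersection with $Y\otimes W$ is zero.
\end{lemma}
\begin{proof}
The right ideal $H(x_iA)$ generates a nonzero $H$-ideal, so it is not nilpotent. By (F1), it contains a non-nilpotent element.
A sufficiently high power $g_i$ of this element satisfies $g_i\neq 0$ and $r(g_i)=r(g_i^2)$.
By Lemma~\ref{LemmaTwist}(3), there is $V_0$ such that $g_iA$ is a subquotient of $x_iA\otimes V_0$ for every $i$. Put $W:=V_1\otimes V_0$.

Since $A$ is essential in $E$, the module $Y'/Y$ has a subquotient isomorphic to a nonzero right ideal.
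By Lemma~\ref{LemmaExtremal}, there exist $g=g_i$ and submodules $Y\otimes W\subseteq Z\subset Z'\subseteq Y'\otimes W$ with $Z'/Z\cong gA$.
Let $z\in Z'$ represent $g$. If $zga\in Z$, then $g^2a=0$ and so $ga=0$.
Hence $zgA\cap Z=0$. Finally, $zg\neq 0$ since $g^2\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremChains}]
Apply Lemma~\ref{LemmaSplit} to each pair $Y_{j-1}\subset Y_j$. We get $k$ nonzero submodules of $A\otimes W\cong A^{\dim W}$
whose sum is direct. Thus $k\leqslant\dim W\cdot\udim A$.
\end{proof}

\section{Classical quotient rings}\label{SectionQuotient}

We now combine Theorems~\ref{TheoremSemiprimary} and~\ref{TheoremChains}.

\begin{theorem}\label{TheoremGoldie}
For an $H$-module algebra $A$ the following conditions are equivalent:
\begin{enumerate}
\item $A$ is $H$-semiprime and right Goldie;
\item $A$ has a classical right quotient ring $Q$, the action of $H$ extends to an $H$-module algebra structure on $Q$,
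and $Q$ is a finite direct product of quasi-Frobenius $H$-simple algebras.
\end{enumerate}
Under these conditions $A$ is $H$-prime if and only if $Q$ is $H$-simple.
\end{theorem}

\begin{corollary}
Every right Noetherian $H$-semiprime $H$-module algebra has a quasi-Frobenius classical right quotient ring.
\end{corollary}

In the four lemmas below $A$ satisfies~(1) and $E$ is its injective hull.
The construction of the overring and Lemmas~\ref{LemmaSingular}--\ref{LemmaFitting} follow the scheme of~\cite{SvO},
with Theorem~\ref{TheoremChains} in place of the Noetherian hypothesis.
Lemma~\ref{LemmaUnit} is a version of Skryabin's criterion~\cite[Proposition~2.13]{SkryabinSurvey}.

Call a module $Y$ \textit{torsion} if $\Hom_A(Y\otimes V,E)=0$ for all comodules $V$.
The class of torsion modules is stable under submodules, quotients, extensions, direct sums, and twists.
Call a module $M$ \textit{closed} if the restriction $\Hom_A(Y',M)\to\Hom_A(Y,M)$ is bijective whenever $Y\subseteq Y'$ and $Y'/Y$ is torsion.
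A closed module has no nonzero torsion submodules. Finite direct sums, direct summands, and inverse limits of closed modules are closed.
By Lemma~\ref{LemmaTwist}(1), so are their twists.

Define $A\subseteq Q\subseteq E$ by the condition that $Q/A$ is the largest torsion submodule of $E/A$.
Since $E$ is injective and neither $E$ nor $E/Q$ has nonzero torsion submodules, $Q$ is closed.
Hence the evaluation at $1$ is a bijection $\End_A(Q)\to Q$. It turns $Q$ into an algebra containing $A$ as a subalgebra.

\begin{lemma}\label{LemmaSingular}
If $Y\otimes V$ is a singular module for every $V$, then $Y$ is torsion.
\end{lemma}
\begin{proof}
The class $\mathcal S$ of such modules $Y$ is stable under submodules, quotients, direct sums, and twists.
Let $Z\in\mathcal S$ be the sum of all right ideals belonging to $\mathcal S$. Then $Z$ is a two-sided ideal, and $HZ\subseteq Z$ by Lemma~\ref{LemmaTwist}(3).
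By (F2), $Z$ is nilpotent, so $Z=0$. If $Y\in\mathcal S$, the image of any homomorphism $Y\otimes V\to E$ meets $A$ inside $Z$. Hence this image is zero.
\end{proof}

\begin{lemma}\label{LemmaAction}
The action of $H$ extends to $Q$, and $Q$ is an $H$-semiprime $H$-module algebra.
\end{lemma}
\begin{proof}
Let $\pi\colon D\to H$ be a homomorphism of coalgebras. The formula $\theta(a)(x)=\pi(x)a$ defines a homomorphism from $A$ to the convolution algebra $\Hom_F(D,Q)$,
which thus becomes an $A$-module. If $D$ has a finite basis $(x_j)$ and $\Delta x_j=\sum_i x_i\otimes y_{ij}$,
this module is the twist of $Q$ with the coefficients $\pi(y_{ij})$. In general it is an inverse limit of such twists. Hence it is closed.

Take $D=H$. Then $\theta$ extends uniquely to an $A$-linear map $\theta\colon Q\to\Hom_F(H,Q)$.
For $p\in Q$, the $A$-linear maps $q\mapsto\theta(pq)$ and $q\mapsto\theta(p)\theta(q)$ agree on $A$, so they coincide.
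Put $hq:=\theta(q)(h)$. We get $h(pq)=(h_{(1)}p)(h_{(2)}q)$. The map $q\mapsto 1_Hq$ is $A$-linear and identical on $A$, hence identical on $Q$.

Now take $D=H\otimes H$ with $\pi$ the multiplication. Sending $q$ to the function $g\otimes h\mapsto g(hq)$, or to the function $g\otimes h\mapsto(gh)q$,
we obtain two algebra homomorphisms $Q\to\Hom_F(D,Q)$ that agree on $A$. They are $A$-linear and therefore equal.
Thus $Q$ is an $H$-module algebra. It is $H$-semiprime since each nonzero $H$-ideal of $Q$ meets $A$ in a nonzero $H$-ideal.
\end{proof}

Denote by $\mathcal F$ the set of right ideals $L\subseteq A$ such that $A/L$ is torsion. It is stable under finite intersections.
The annihilator of any element of a torsion module belongs to $\mathcal F$. In particular, for each $q\in Q$ there is $L\in\mathcal F$ with $qL\subseteq A$.
Each $L\in\mathcal F$ is essential in $A$ and has zero left annihilator in $Q$.

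\begin{lemma}\label{LemmaFitting}
The algebra $Q$ is semiprimary.
\end{lemma}
\begin{proof}
Let $X\subseteq Q$, $q\in Q$, and $qL\subseteq A$ with $L\in\mathcal F$. Then $Xq=0$ if and only if $qL\subseteq r_A(X)$.
Thus the right annihilator $r_Q(X)$ is determined by $r_A(X)$, and the corollary of Theorem~\ref{TheoremChains} gives the ascending chain condition on right annihilators in $Q$.
Next, $Q\otimes V$ is closed and its quotient by $A\otimes V$ is torsion. So $A\otimes V$ is essential in $Q\otimes V$,
and $Q\otimes V$ has finite uniform dimension over $A$. In particular, $Q$ is a right Goldie ring.

Let $u\in Q$. Choose a power $g$ of $u$ with $r_Q(g)=r_Q(g^2)$ and put $Y:=gQ\oplus r_Q(g)$. We claim that $Y=Q$.

The endomorphism $\varphi=g\otimes\id$ of $Q\otimes V$ satisfies $\ker\varphi=\ker\varphi^2$ and $\im\varphi\oplus\ker\varphi=Y\otimes V$.
If a nonzero submodule $U$ had zero intersection with $Y\otimes V$, then $U+\varphi U+\varphi^2U+\cdots$ would be an infinite direct sum of nonzero submodules.
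Hence $Y\otimes V$ is essential in $Q\otimes V$ for every $V$. By Lemma~\ref{LemmaSingular}, $Q/Y$ is torsion.
The projection $Y\to gQ$ therefore extends to an element $e\in\End_A(Q)=Q$.
The equalities $e^2=e$ and $ge=g$ hold on $Y$, hence on $Q$. It follows that $r_Q(g)=(1-e)Q$ and $gQ\cong eQ$.
Thus $Y$ is closed, and $\id_Y$ extends to a retraction $Q\to Y$. Its kernel is torsion, so it is zero. The claim is proved.

If $u$ lies in the Jacobson radical $J(Q)$, then the direct summand $gQ$ is zero. Hence $J(Q)$ is nil and, by (F1), nilpotent.
Since $\udim Q<\infty$, the unity is a sum of orthogonal primitive idempotents. If $f$ is one of them and $u\in fQf$,
then $gQ$ equals $0$ or $fQ$. So every element of $fQf$ is nilpotent or right invertible, and $fQf$ is local.
Therefore $Q/J(Q)$ is semisimple Artinian.
\end{proof}

By Theorem~\ref{TheoremSemiprimary} and Lemmas~\ref{LemmaAction} and~\ref{LemmaFitting},
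$Q$ is a finite product of quasi-Frobenius $H$-simple algebras.

\begin{lemma}\label{LemmaUnit}
Every $L\in\mathcal F$ contains an element invertible in $Q$.
\end{lemma}
\begin{proof}
First we show that the ideal $R:=\bigcup_{L\in\mathcal F}r_A(L)$ is zero. Let $Ly=0$, where $L\in\mathcal F$ and $y\in A$,
and let $h$ lie in a finite dimensional subcoalgebra $C\subseteq H$.
By~\eqref{EqTwist}, the right ideal $L':=\lbrace a\in A\mid S^{-1}(C)a\subseteq L\rbrace$ is the annihilator of finitely many elements of a twist of $A/L$.
Hence $L'\in\mathcal F$. By~\eqref{EqMove}, $L'(hy)=0$. Thus $R$ is an $H$-ideal and $R\cap\ell(R)=0$.
By the ascending chain condition, $R=r_A(L_0)$ for some $L_0\in\mathcal F$. So $\ell(R)\supseteq L_0$ is essential, and $R=0$.

Since $A$ is essential in $Q$, each $L\in\mathcal F$ has zero right annihilator in $Q$. Its left annihilator is zero too. By (F3),
\begin{equation}\label{EqLQ}
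LQ=Q=QL\qquad\text{for all }L\in\mathcal F.
\end{equation}

Denote by a bar the images in the semisimple ring $\bar Q:=Q/J(Q)$.
If $\bar q\neq 0$ and $qL\subseteq A$ with $L\in\mathcal F$, then $0\neq\bar q\bar L\subseteq\bar A$ by~\eqref{EqLQ}.
Thus $\bar A$ is an essential $\bar A$-submodule of $\bar Q$. In the same way, $\bar L$ is essential in $\bar A$ for each $L\in\mathcal F$.
Clearing denominators also shows that independent right ideals of $\bar A$ generate independent right ideals of $\bar Q$.
Being a subring of an Artinian ring, $\bar A$ satisfies the ascending chain condition on right annihilators. So $\bar A$ is right Goldie.

Let $K$ be an ideal of $\bar A$ with $K^2=0$. Its left annihilator $K'$ in $\bar A$ is an essential right ideal, whence $K'\bar Q=\bar Q$.
Write $1=\sum_i k_i\bar q_i$ with $k_i\in K'$ and choose $L\in\mathcal F$ such that $q_iL\subseteq A$ for all $i$.
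Then $\bar L\subseteq K'$, and $K\subseteq\bar Q\bar LK=0$ by~\eqref{EqLQ}. Hence $\bar A$ is semiprime.

By (F4), every $L\in\mathcal F$ contains an element $c$ such that $\bar c$ is regular in $\bar A$.
Then $\bar c$ has zero right annihilator in $\bar Q$. Hence $\bar c$ is invertible in $\bar Q$, and $c$ is invertible in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremGoldie}]
Assume~(1). It remains to check that $Q$ is a classical right quotient ring.
A regular element of $A$ has zero right annihilator in the Artinian ring $Q$, so it is invertible there.
For $q\in Q$, take $L\in\mathcal F$ with $qL\subseteq A$ and an element $c\in L$ as in Lemma~\ref{LemmaUnit}.
Then $c$ is regular in $A$ and $q=(qc)c^{-1}$.

Assume~(2). By (F5), $A$ is right Goldie, and for all ideals $K,K'\subseteq A$ we have
\begin{equation}\label{EqProduct}
(KQ)(K'Q)=KK'Q.
\end{equation}
If $K$ is an $H$-ideal of $A$, then $KQ$ is an $H$-ideal of $Q$. Since $Q$ is $H$-semiprime, \eqref{EqProduct} shows that $A$ is $H$-semiprime.
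For the same reason $A$ is $H$-prime if $Q$ is $H$-simple.
If $Q$ has two $H$-simple factors, their intersections with $A$ are nonzero $H$-ideals with zero product.
\end{proof}

\begin{remark}
Let $A$ be right Noetherian and $H$-prime. Then every nonzero $H$-ideal $K$ contains a regular element, since $KQ=Q$.
It follows that \emph{no minimal prime ideal $P$ of $A$ contains a nonzero $H$-ideal}.
Indeed, otherwise $PQ=Q$. Write $0$ as a product of minimal prime ideals. By~\eqref{EqProduct}, the product remains zero after all factors equal to $P$ are deleted.
Then $P$ contains another minimal prime ideal, which is impossible.
\end{remark}

\begin{remark}
The ring $Q$ need not be semisimple: the non-semisimple algebras of~\cite[Theorem~3]{GordienkoTaft} with a finite dimensional graded simple part
are $H$-simple and coincide with their quotient rings.
The bijectivity of $S$ was used in~\eqref{EqMove} and in Lemma~\ref{LemmaTwist}(2).
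We do not know whether Theorems~\ref{TheoremSemiprimary} and~\ref{TheoremGoldie} hold without it.
\end{remark}

\end{document}
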